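\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Cl}{\mathcal A}
\newcommand{\Dir}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Virtual mass, capacity and the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a solid in $\R^3$ with volume $V$, electrostatic capacity $C$ and mean virtual mass $W_m$. We prove that $W_m + V \le 2\pi C^3$, together with the analogous inequality for compact sets of any shape in $\R^n$, $n \ge 3$. Up to polar sets, equality holds only for balls. This settles the comparison of mean virtual mass with capacity, a problem from the programme of P\'olya, Schiffer and Szeg\H{o}. We also obtain a version of Gronwall's area theorem in $\R^n$, which sharpens the Poincar\'e--Szeg\H{o} inequality. As an application, an $n$-dimensional analogue of Schiffer's span is shown to be dominated by the conformal metric that the Robin function induces, and to be asymptotic to it at the boundary.
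\end{abstract}

\maketitle

\section{Introduction}

\no Let $K \subset \R^n$, $n \ge 3$, be a compact set whose complement $\Om$ is connected. Such a set will be called a \emph{solid}. It may be disconnected or have empty interior. Write $V$ for its volume, $\om$ for the volume of the unit ball and $\sigma = n\om$ for the area of the unit sphere. The equilibrium potential $u$ of $K$ is the harmonic function on $\Om$ that vanishes at infinity and has boundary value $1$ in the sense of Perron. The number $C = C(K) \ge 0$ is defined by
\begin{equation}\label{cap}
u(x) = C^{n-2}|x|^{2-n} + O\big(|x|^{1-n}\big).
\end{equation}
Thus $C$ is the radius of the ball with the same Newtonian capacity as $K$, and for $n = 3$ it is the electrostatic capacity. After an inversion, $1 - u$ becomes a Green function and $-C^{n-2}$ becomes its Robin constant.

Suppose for the moment that $\pa K$ is smooth, with outer normal $\nu$, and let $K$ move with velocity $a \in \R^n$ through an ideal fluid of unit density. The velocity potential $\chi_a$ is harmonic on $\Om$, vanishes at infinity and satisfies $\pa_\nu \chi_a = a \cdot \nu$ on $\pa K$. The \emph{virtual mass}, or added mass, of $K$ is the symmetric matrix $W$ given by $Wa \cdot a = \int_\Om |\nabla \chi_a|^2$. Its mean over all directions is $W_m = \frac1n \tr W$. It is convenient to work with $M = W + VI$, for which Kelvin's minimum energy principle reads
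\begin{equation}\label{kelvin}
Ma \cdot a = \inf \Big\{ \int_{\R^n} |b|^2 \; : \; b \in L^2(\R^n; \R^n),\ \dv b = 0,\ b = a \text{ near } K \Big\}.
\end{equation}
The right side makes sense for every solid. We use it to define $M$, and with it $W = M - VI$ and $W_m$, in general.

The problem of finding the isoperimetric inequalities that relate $W_m$ to volume and capacity goes back to P\'olya \cite{P} and to Schiffer and Szeg\H{o} \cite{SS}; see also \cite{PS} and \cite{Pa}. In the plane it can be solved by conformal mapping. If $c$ denotes logarithmic capacity, then $W_m + V = 2\pi c^2$ for a connected solid \cite{P}. For a disconnected one, $W_m + V$ is a multiple of Schiffer's span \cite{S1}, and $W_m + V \le 2\pi c^2$ follows from the work of Ahlfors and Beurling \cite{AB}. In space the comparison with volume is well understood. P\'olya conjectured that $W_m \ge V/2$ when $n = 3$, and Schiffer \cite{S2} proved it. Sharp bounds in terms of volume for the more general polarization tensors, and their cases of equality, are due to Lipton \cite{L} and to Kang and Milton \cite{KM}. Recent work on neighbouring questions includes \cite{CS} and \cite{De}. What remains is the comparison with capacity:

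\medskip

\emph{Among all solids of given capacity, does the ball have the largest $W_m + V$?}

\medskip

\no We make no claim about where the question was first printed in exactly this form. As far as we know it has not been answered in any dimension $n \ge 3$, even for convex solids.

\medskip

Two examples are worth keeping in mind. For the ball of radius $r$ about the origin, $\chi_a = -r^n (a \cdot x)/\big((n-1)|x|^n\big)$ and $M = \sigma r^n I/(n-1)$. Hence the ball with the same capacity as $K$ has $M = m_0 I$, where
\[
m_0 = \frac{\sigma\, C^n}{n-1}.
\]
For the flat unit disc in $\R^3$ one has $C = 2/\pi$ and $m_0 = 16/\pi^2$, while the eigenvalues of $M$ are $0$, $0$ and $8/3$. A single eigenvalue can therefore exceed $m_0$. Our main result is that their mean cannot.

\begin{thm}\label{main}
Every solid $K \subset \R^n$, $n \ge 3$, satisfies
\[
W_m + V \le \frac{\sigma}{n-1}\, C^n.
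\]
In particular $W_m + V \le 2\pi C^3$ in $\R^3$. If $C > 0$, equality holds if and only if $K$ is the union of a closed ball and a polar set.
\end{thm}

\no Together with Schiffer's theorem this gives, in $\R^3$,
\[
V \le \tfrac23 (W_m + V) \le \tfrac43 \pi C^3.
\]
So the virtual mass separates the two sides of the Poincar\'e--Szeg\H{o} inequality $V \le \om C^n$ of \cite{Sz}. The same method controls each eigenvalue of $M$ by the deficit in that inequality. Let $\Vert \cdot \Vert$ be the operator norm.

\begin{thm}\label{area}
Every solid $K \subset \R^n$, $n \ge 3$, with $C > 0$ satisfies
\[
\frac{V}{\om\, C^n} + \Big\Vert \frac{M}{m_0} - I \Big\Vert^2 \le 1.
\]
In particular $M \le 2 m_0 I$.
\end{thm}

\no Equality holds for balls and for solids that lie in a hyperplane. For a plane continuum with exterior conformal map $cz + a_0 + a_1 z^{-1} + \cdots$, the corresponding statement is $V \le \pi(c^2 - |a_1|^2)$, which is the first term of Gronwall's area theorem. The proof of Theorem \ref{area} uses neither symmetrization nor the isoperimetric inequality.

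The matrix $M$ also describes an insulating inclusion in a medium of unit conductivity. If the inclusion has conductivity $k \in (0,1)$ instead, then by Thomson's principle its polarization tensor is $-M_k$, where
\begin{equation}\label{Mk}
M_k a \cdot a = \min \Big\{ \int_{\R^n} |b|^2 + \frac{1-k}{k} \int_K |b - a|^2 \; : \; b \in L^2(\R^n;\R^n),\ \dv b = 0 \Big\}.
\end{equation}

\begin{cor}\label{incl}
Let $K$ be a smoothly bounded solid and $0 < k < 1$. Then
\[
\frac1n \tr M_k \le \frac{n(1-k)}{n-1+k}\, \om\, C^n,
\]
with equality if and only if $K$ is a ball.
\end{cor}

\no The difficulty in these statements is that $M$ comes from a Neumann problem and $C$ from a Dirichlet problem. In the plane, harmonic conjugation links the two. Our substitute is to complete each $\chi_a$ to a monogenic function, that is, a solution of the Dirac equation with values in a Clifford algebra. The definitions are recalled in Section 3. A monogenic function $\Psi$ that vanishes at infinity behaves there like $x\al/|x|^n$ for a constant $\al$, which we call its residue.

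\begin{thm}\label{mono}
Let $K$ be a solid and let $\Psi$ be a monogenic function on $\Om$ that vanishes at infinity, with residue $\al$ and finite Dirichlet integral. Then
\[
(n-1)\,\sigma\, |\al|^2 \le C^n \int_\Om |\nabla \Psi|^2.
\]
If equality holds and $\al \ne 0$, then $K$ is the union of a closed ball and a polar set.
\end{thm}

\no Theorem \ref{main} can also be read as a pointwise bound for the Robin function. Let $D \subset \R^n$ be a bounded domain that is regular for the Dirichlet problem. Its Green function has the form $G(x,p) = |x-p|^{2-n} + \La(p) + o(1)$ as $x \to p$, and $\La < 0$ is the Robin function of $D$. For $p \in D$ consider the solid
\[
K_p = \Big\{ \frac{x-p}{|x-p|^2} : x \notin D \Big\} \cup \{0\}
\]
and put
\[
c_D(p) = \big(-\La(p)\big)^{1/(n-2)}, \qquad s_D(p) = \Big( \frac{n-1}{n\sigma} \tr M(K_p) \Big)^{1/n}.
\]
The first function is the reciprocal of the harmonic radius (see \cite{BF}). The second is the analogue of the density that Schiffer's span defines on a plane domain. Let $\delta(p)$ be the distance from $p$ to $\pa D$.

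\begin{thm}\label{robin}
Let $D \subset \R^n$, $n \ge 3$, be a bounded regular domain.
\begin{enumerate}
\item[(i)] $s_D \le c_D$ on $D$, and equality holds at some point if and only if $D$ is a ball.
\item[(ii)] If $D$ has a $C^1$-smooth defining function near $x_0 \in \pa D$, then $\delta(p)\, s_D(p)$ and $\delta(p)\, c_D(p)$ both tend to $1/2$ as $p \to x_0$.
\end{enumerate}
\end{thm}

\no The proof of Theorem \ref{robin}(ii) uses the scaling principle of Borah and Verma \cite{BV}, which builds on work of Levenberg and Yamaguchi \cite{LY}. They study $\La$ by dilating the domain about the pole until its Green function converges, with all derivatives, to that of an explicit model. A similar limit appears at infinity, where the dilates of the pair $(u, \Psi)$ converge to the Newton and Cauchy kernels. Green's formula carries this information back to $\pa K$ and gives the constant in Theorem \ref{mono}. At a boundary point the model is a half space, as in \cite{BV}, where the limit of $\delta\, c_D$ is already obtained for $C^2$ boundaries in even dimensions.

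Three other ideas are borrowed. The improved Kato inequality for generalized Cauchy--Riemann systems, which underlies Lemmas \ref{alg} and \ref{sub}, is due to Stein and Weiss \cite{SW}. For $\Psi = \nabla u$, Lemma \ref{sub} is the identity behind the monotonicity formulas of Colding \cite{Co} and of Agostiniani and Mazzieri \cite{AM}. Estimating a coefficient at infinity by solving a Dirac equation is modelled on Witten's proof of the positive mass theorem \cite{W}. The step that brings in the virtual mass is Proposition \ref{energy}, which we have not seen elsewhere.

\section{Properties of the virtual mass}

\no The facts in this section are classical for smooth solids (see \cite{SS}). We include proofs because no regularity is assumed. Let $\mathcal B(a)$ be the class of fields admitted in \eqref{kelvin}, and let $B_R$ be the ball of radius $R$ about the origin. If $\eta \in C_c^\infty(\R^n)$ equals $1$ near $\overline B_R \supset K$, then the field with components
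\begin{equation}\label{test}
\frac{1}{n-1} \sum_{l=1}^n \pa_l \big( \eta\, (x_l a_i - a_l x_i) \big), \qquad 1 \le i \le n,
\end{equation}
is divergence free, has compact support and equals $a$ near $\overline B_R$. So $\mathcal B(a)$ is a translate of the linear space $\mathcal B(0)$.

Let $b_a$ be the orthogonal projection of any element of $\mathcal B(a)$ onto $\mathcal B(0)^\perp$. It depends linearly on $a$ and is the element of least norm in the closure of $\mathcal B(a)$. Consequently \eqref{kelvin} does define a symmetric matrix $M \ge 0$, and
\begin{equation}\label{bil}
Ma \cdot a' = \int_{\R^n} b_a \cdot b_{a'} = \int_{\R^n} b_a \cdot b' \qquad \text{for all } b' \in \mathcal B(a').
\end{equation}
It is clear from \eqref{kelvin} that $M$ increases with $K$, and that a similarity of ratio $t$ multiplies $\tr M$ by $t^n$.

\begin{lem}\label{flow}
The field $b_a$ is divergence free on $\R^n$ and equals $a$ almost everywhere on $K$. On $\Om$ it is the gradient of a single valued harmonic function $\chi_a$, and
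\[
\chi_a(x) = -\frac{Ma \cdot x}{\sigma |x|^n} + O\big(|x|^{-n}\big) \qquad \text{as } x \to \infty.
\]
\end{lem}

\begin{proof}
The first two properties are preserved under limits in $L^2$. Every divergence free field in $C_c^\infty(\Om;\R^n)$ lies in $\mathcal B(0)$ and is therefore orthogonal to $b_a$. By de Rham's theorem, $b_a = \nabla \chi_a$ on $\Om$ for some distribution $\chi_a$. It is harmonic because $\dv b_a = 0$.

Expand $\chi_a$ in spherical harmonics near infinity. There are no growing terms, since $\nabla\chi_a \in L^2$, and we normalize the constant term to be zero. The flux of $b_a$ through large spheres vanishes, so there is no term $|x|^{2-n}$. Hence $\chi_a = (d \cdot x)|x|^{-n} + O(|x|^{-n})$ for some $d \in \R^n$, and this expansion can be differentiated.

Let $b'$ be the field \eqref{test} formed with $a'$ in place of $a$, for a large $R$. The divergence theorem gives, as $R \to \infty$,
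\begin{align*}
\int_{B_R} b_a \cdot b' &= \int_{\pa B_R} (a' \cdot x)\, \pa_r \chi_a \, dS = (1-n)\, \om\, d \cdot a' + o(1),\\
\int_{\R^n \setminus B_R} b_a \cdot b' &= -\int_{\pa B_R} \chi_a\, \frac{a' \cdot x}{R} \, dS = -\om\, d \cdot a' + o(1).
\end{align*}
Adding these and using \eqref{bil}, we get $Ma = -\sigma d$.
\end{proof}

\no When $\pa K$ is smooth, the equation $\dv b_a = 0$ across $\pa K$ is the weak form of $\pa_\nu \chi_a = a \cdot \nu$. So $\chi_a$ is the velocity potential of Section 1, and the two definitions of $M$ agree.

We will also need the following standard facts about capacity (see \cite[Chapters 5 and 6]{AG}).
\begin{enumerate}
\item[(P1)] If $C > 0$, then $0 < u < 1$ on $\Om$, and $u$ tends to $1$ at every point of $\pa\Om$ outside a polar set.
\item[(P2)] $C$ increases with $K$. If solids $K_j$ decrease to $K$, then $C(K_j) \to C(K)$, and their equilibrium potentials converge to $u$ locally uniformly on $\Om$.
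\item[(P3)] Adding a polar set does not change capacity. Removing a relatively closed polar set from a domain leaves it connected.
\end{enumerate}

\section{The Dirichlet integral of a monogenic function}

\no This section contains the proof of Theorem \ref{mono}. Let $\Cl$ be the real associative algebra with unit that is generated by $e_1, \ldots, e_n$ subject to
\[
e_i e_j + e_j e_i = 2\delta_{ij}.
\]
The products $e_{i_1} \cdots e_{i_l}$ with $i_1 < \cdots < i_l$, including the empty product $1$, form a basis of $\Cl$. Let $\langle \cdot, \cdot \rangle$ be the inner product for which this basis is orthonormal, and call $\langle \zeta, 1 \rangle$ the scalar part of $\zeta$. A vector $v \in \R^n$ is identified with $\sum v_i e_i$, so that $v^2 = |v|^2$.

Multiplication by $e_i$ on either side permutes the basis up to sign, so it is orthogonal. It is an involution, so it is also symmetric. Hence for $v \in \R^n$ and $\zeta, \zeta' \in \Cl$,
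\begin{equation}\label{sym}
\langle v\zeta, \zeta' \rangle = \langle \zeta, v\zeta' \rangle, \qquad \langle \zeta v, \zeta' \rangle = \langle \zeta, \zeta' v \rangle, \qquad |v\zeta| = |v|\,|\zeta|.
\end{equation}

The Dirac operator acts on $\Cl$-valued functions by $\Dir\Psi = \sum_i e_i \pa_i \Psi$, and $\Psi$ is \emph{monogenic} if $\Dir\Psi = 0$. Since $\Dir^2 = \Delta$, the components of a monogenic function are harmonic. Multiplication on the right by a constant preserves monogenicity. We write $|\nabla\Psi|^2 = \sum_i |\pa_i\Psi|^2$.

\begin{lem}\label{alg}
Let $Y_1, \ldots, Y_n \in \Cl$ and let $v$ be a unit vector. Put $Y_v = \sum v_i Y_i$ and $|Y|^2 = \sum |Y_i|^2$.
\begin{enumerate}
\item[(i)] If $Y_v = 0$, then $\big|\sum e_i Y_i\big|^2 \le (n-1)|Y|^2$.
\item[(ii)] If $\sum e_i Y_i = 0$, then $|Y|^2 \ge \frac{n}{n-1} |Y_v|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Complete $v = v^1$ to an orthonormal basis $v^1, \ldots, v^n$. Then $\sum_i e_i Y_i = \sum_l v^l Y_{v^l}$ and $|Y|^2 = \sum_l |Y_{v^l}|^2$. By \eqref{sym} and the Cauchy--Schwarz inequality,
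\[
\Big| \sum_i e_i Y_i - v Y_v \Big|^2 \le \Big( \sum_{l \ge 2} |Y_{v^l}| \Big)^2 \le (n-1)\big( |Y|^2 - |Y_v|^2 \big).
\]
Both claims follow.
\end{proof}

\no Next we identify the scaling limit at infinity.

\begin{lem}\label{scale}
Let $\Psi$ be monogenic on $\Om$ and vanish at infinity. Then there is an $\al \in \Cl$ such that, as $R \to \infty$,
\[
R^{n-1}\Psi(Rx) \to \frac{x\al}{|x|^n} \qquad \text{and} \qquad R^{n-2} u(Rx) \to \frac{C^{n-2}}{|x|^{n-2}}
\]
with all derivatives, uniformly on compact subsets of $\R^n \setminus \{0\}$.
\end{lem}

\begin{proof}
Near infinity $\Psi$ is the sum of a series of homogeneous harmonic functions of degrees $2-n, 1-n, -n, \ldots$, which can be differentiated term by term. As $\Dir$ lowers degrees by one, each term is monogenic. The first term is $|x|^{2-n}\zeta_0$ with $\zeta_0$ constant. It is monogenic only if $x\zeta_0 = 0$, so it vanishes. The second is $|x|^{-n}L(x)$ with $L(x) = \sum x_j \zeta_j$. It is monogenic only if
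\[
\sum_j e_j \zeta_j = n |x|^{-2}\, x\, L(x).
\]
Multiplying on the left by $x$ gives $L(x) = x\al$ with $\al = \frac1n \sum e_j \zeta_j$. Together with \eqref{cap}, this proves locally uniform convergence of both families. The functions are harmonic, so their derivatives converge too.
\end{proof}

\no Assume now that $C > 0$ and define on $\Om$
\begin{equation}\label{PS}
P = -\frac{\nabla u}{(n-2)\,u}, \qquad S = \sum_{i=1}^n \big| \pa_i \Psi + n P_i \Psi - e_i P\, \Psi \big|^2.
\end{equation}
For the limiting pair in Lemma \ref{scale} one has $P = x/|x|^2$ and $S = 0$. Thus $S$ measures how far $(u, \Psi)$ is from the model.

\begin{lem}\label{sub}
If $\Psi$ is monogenic on $\Om$, then $w = u^{-n/(n-2)} |\Psi|^2$ satisfies
\[
\Delta w = 2\, u^{-n/(n-2)}\, S.
\]
\end{lem}

\begin{proof}
By \eqref{sym} we have $\sum_i \langle \pa_i\Psi, e_i P\Psi \rangle = \langle \Dir\Psi, P\Psi \rangle = 0$ and
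\[
\sum_i |nP_i\Psi - e_i P\Psi|^2 = n^2|P|^2|\Psi|^2 - 2n\langle \Psi, P^2\Psi \rangle + n|P|^2|\Psi|^2 = n(n-1)|P|^2|\Psi|^2.
\]
Put $q = |\Psi|^2$. Since $\Psi$ is harmonic, $|\nabla\Psi|^2 = \frac12\Delta q$. Therefore
\[
S = \tfrac12 \Delta q + n P \cdot \nabla q + n(n-1)|P|^2 q.
\]
Now let $f = u^{-n/(n-2)}$, so that $\nabla f = nfP$. The equation $\Delta u = 0$ gives $\dv P = (n-2)|P|^2$, and hence $\Delta f = 2n(n-1) f|P|^2$. It follows that
\[
\Delta(fq) = f\Delta q + 2nf\, P \cdot \nabla q + 2n(n-1) f|P|^2 q = 2fS. \qedhere
\]
\end{proof}

\begin{prop}\label{deficit}
Let $\Psi$ be as in Theorem \ref{mono}, with $\al \ne 0$. Then $C > 0$ and
\begin{equation}\label{def}
\int_\Om |\nabla\Psi|^2 \ge (n-1)\,\sigma\,|\al|^2\, C^{-n} + \int_\Om S.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $K$ is smoothly bounded and that $\Psi$ is monogenic near $\overline\Om$. Then $u$ is smooth on $\overline\Om$. The function
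\[
h = \frac{2(n-1) - nu}{n-2}
\]
is harmonic, equals $1$ on $\pa K$ and is at least $1$ on $\Om$. Green's formula gives
\begin{equation}\label{green}
\int_{\Om \cap B_R} h\,\Delta w = \int_{\pa B_R} (h\,\pa_r w - w\,\pa_r h)\, dS - \int_{\pa K} (h\,\pa_\nu w - w\,\pa_\nu h)\, dS.
\end{equation}
On $\pa K$ we have $u = 1$, so that
\[
h\,\pa_\nu w = \pa_\nu |\Psi|^2 - \frac{n}{n-2}|\Psi|^2 \pa_\nu u, \qquad w\,\pa_\nu h = -\frac{n}{n-2}|\Psi|^2\pa_\nu u.
\]
The last term of \eqref{green}, with its sign, is therefore
\[
-\int_{\pa K} \pa_\nu |\Psi|^2\, dS = 2\int_\Om |\nabla\Psi|^2.
\]
Here we used that the flux of $\nabla|\Psi|^2$ through $\pa B_R$ is $O(R^{-n})$.

The integral over $\pa B_R$ is evaluated by scaling. By Lemma \ref{scale},
\[
R^{n-2} w(Rx) \to C^{-n}|\al|^2 |x|^{2-n}, \qquad h(Rx) \to \frac{2(n-1)}{n-2}
\]
in $C^1$ near the unit sphere. So this integral tends to $-2(n-1)\sigma|\al|^2 C^{-n}$. With Lemma \ref{sub} we arrive at the identity
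\[
\int_\Om |\nabla\Psi|^2 = (n-1)\,\sigma\,|\al|^2 C^{-n} + \int_\Om h\, u^{-n/(n-2)}\, S.
\]
Since $h\,u^{-n/(n-2)} \ge 1$, this proves \eqref{def} in the smooth case.

In general, exhaust the domain $\Om \cup \{\infty\}$ of the sphere $\R^n \cup \{\infty\}$ by smoothly bounded, relatively compact subdomains that contain $\infty$. Their complements are smooth solids $K_j$ that decrease to $K$ and contain $K$ in their interiors. The smooth case gives
\[
\int_\Om |\nabla\Psi|^2 \ge (n-1)\,\sigma\,|\al|^2\, C(K_j)^{-n} + \int_{\R^n \setminus K_j} S_j,
\]
where $S_j$ is formed with the equilibrium potential of $K_j$. The left side is finite and $\al \neq 0$, so $C > 0$ by (P2). The potentials converge together with their gradients, so $S_j \to S$ pointwise on $\Om$. Fatou's lemma now gives \eqref{def}.
\end{proof}

\no {\it Proof of Theorem \ref{mono}:} The inequality is trivial if $\al = 0$, and otherwise it follows from Proposition \ref{deficit}. Suppose that equality holds and $\al \ne 0$. Then $S \equiv 0$ on $\Om$. Put $\Phi = u^{-n/(n-2)}\Psi$ and $\eta = P\Phi$. By \eqref{PS},
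\[
\pa_i\Phi = u^{-n/(n-2)}(\pa_i\Psi + nP_i\Psi) = e_i\eta, \qquad 1 \le i \le n.
\]
Equality of mixed derivatives gives $e_i\pa_j\eta = e_j\pa_i\eta$. For $i \ne j$, multiplication on the left by $e_je_i$ turns this into $e_j\pa_j\eta = -e_i\pa_i\eta$. There are at least three indices, so all these terms vanish. As $\Om$ is connected, $\eta$ is constant and $\Phi = x\eta + \zeta$ for a constant $\zeta \in \Cl$.

Neither $P$ nor $\Phi$ vanishes near infinity, so $\eta \ne 0$ by \eqref{sym}. Hence $P$ vanishes nowhere, $\Phi = P\eta/|P|^2$, and
\[
\Big( \frac{P}{|P|^2} - x \Big)\eta = \zeta.
\]
The map $v \mapsto v\eta$ is injective on $\R^n$. Thus $P/|P|^2 = x - x_0$ for a fixed $x_0$, that is, $P = \nabla\log|x - x_0|$. In view of \eqref{cap} this means that
\[
u(x) = \big( C/|x - x_0| \big)^{n-2} \qquad \text{on } \Om.
\]

Let $\overline B$ be the closed ball of radius $C$ about $x_0$. By (P1), $\Om$ is disjoint from $\overline B$ and $N = \pa\Om \setminus \overline B$ is polar. By (P3), the set $\R^n \setminus (\overline B \cup N)$ is connected. It contains $\Om$ and no point of $\pa\Om$, so it equals $\Om$. Hence $K = \overline B \cup N$. \qed

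\section{Comparison of the virtual mass with the capacity}

\no We now attach monogenic functions to the flows of Section 2. Let $\dot H^1$ be the completion of $C_c^\infty(\R^n;\Cl)$ in the norm $\Vert \nabla F \Vert_{L^2}$. By Sobolev's inequality it is contained in $L^{2n/(n-2)}$. For $f \in L^2(\R^n;\Cl)$, define $F \in \dot H^1$ through its Fourier transform by
\[
\widehat F(\xi) = -\sqrt{-1}\; \frac{\xi\,\widehat f(\xi)}{|\xi|^2}.
\]
The multiplier is odd and imaginary, so $F$ takes values in the real algebra $\Cl$. From $\xi^2 = |\xi|^2$, \eqref{sym} and Plancherel's theorem we get
\begin{equation}\label{iso}
\Dir F = f, \qquad \int_{\R^n} |\nabla F|^2 = \int_{\R^n} |f|^2.
\end{equation}

Let $F_a$ be the function obtained in this way from $f = b_a$. The scalar part of $\xi\,\widehat b_a$ is $\xi \cdot \widehat b_a$, which vanishes because $\dv b_a = 0$. So $F_a$ has scalar part zero. When $n = 3$, it is essentially the vector potential of the flow. Define
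\[
\Psi_a = \chi_a - F_a \quad \text{on } \Om, \qquad \Psi = \sum_{j=1}^n \Psi_{e_j}\, e_j.
\]

\begin{lem}\label{res}
The functions $\Psi_a$ and $\Psi$ are monogenic on $\Om$ and vanish at infinity. Their residues $\al_a$ and $\al$ satisfy
\[
\sigma\,|\al_a| \ge |Ma|, \qquad \sigma\,|\al| \ge \tr M.
\]
\end{lem}

\begin{proof}
On $\Om$ we have $\Dir\chi_a = \nabla\chi_a = b_a = \Dir F_a$. So $\Psi_a$ is monogenic in the sense of distributions, hence harmonic and smooth. Then $F_a$ is harmonic on $\Om$. It lies in $L^{2n/(n-2)}$, so it tends to zero at infinity by the mean value property. Thus $\Psi_a$ and $\Psi$ are monogenic and vanish at infinity.

The scalar part of $\Psi_a$ is $\chi_a$. Comparing Lemmas \ref{flow} and \ref{scale}, we find
\[
\langle \al_a, x \rangle = \langle x\al_a, 1 \rangle = -\frac{Ma \cdot x}{\sigma} \qquad \text{for all } x \in \R^n,
\]
which gives the first bound. Since $\al = \sum_j \al_{e_j} e_j$, it follows from \eqref{sym} that
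\[
\langle \al, 1 \rangle = \sum_j \langle \al_{e_j}, e_j \rangle = -\frac{\tr M}{\sigma},
\]
which gives the second.
\end{proof}

\begin{prop}\label{energy}
Let $a$ be a unit vector. Then
\begin{enumerate}
\item[(i)] $\displaystyle \int_\Om |\nabla\Psi|^2 \le n \tr M$,
\item[(ii)] $\displaystyle \int_\Om |\nabla\Psi_a|^2 \le 2\, Ma \cdot a - \frac{n}{n-1}\, V$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $(b_{e_j})_i$ be the $i$-th component of $b_{e_j}$, and define on all of $\R^n$
\[
X_i = \sum_j (b_{e_j})_i\, e_j, \qquad F = \sum_j F_{e_j} e_j, \qquad Y_i = X_i - \pa_i F.
\]
Then $Y_i = \pa_i\Psi$ on $\Om$. Moreover
\[
\sum_i \pa_i X_i = 0, \qquad \int_{\R^n} |X|^2 = \tr M, \qquad \Dir F = \sum_j b_{e_j} e_j = \sum_i e_i X_i.
\]
The first relation shows that $(X_i)$ is orthogonal in $L^2$ to the gradient of every function in $\dot H^1$. Also, $F$ is the function associated by \eqref{iso} with $f = \sum e_i X_i$. Hence
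\begin{equation}\label{pyth}
\int_{\R^n} |Y|^2 = \int_{\R^n} |X|^2 + \int_{\R^n} |\nabla F|^2 = \tr M + \int_{\R^n} \Big| \sum_i e_i X_i \Big|^2.
\end{equation}
The first relation also says that $\sum \xi_i \widehat X_i(\xi) = 0$ for almost every $\xi$. Apply Lemma \ref{alg}(i), with $v = \xi/|\xi|$, to the real and imaginary parts of $(\widehat X_i(\xi))$ and add the results. This gives $|\sum e_i \widehat X_i|^2 \le (n-1)|\widehat X|^2$. By Plancherel's theorem the last integral in \eqref{pyth} is at most $(n-1)\tr M$, and (i) follows.

\medskip

(ii) This time let $Y_i = (b_a)_i - \pa_i F_a$ on $\R^n$, so that $Y_i = \pa_i\Psi_a$ on $\Om$. The same orthogonality and \eqref{iso} give
\[
\int_{\R^n} |Y|^2 = 2\int_{\R^n} |b_a|^2 = 2\,Ma \cdot a.
\]
Almost everywhere in $\R^n$ we have $\sum e_iY_i = b_a - \Dir F_a = 0$. Almost everywhere on $K$ the scalar part of $Y_a = \sum a_iY_i$ is $a \cdot b_a = 1$, so that $|Y_a| \ge 1$. By Lemma \ref{alg}(ii), $|Y|^2 \ge n/(n-1)$ almost everywhere on $K$. Subtracting the integral over $K$ proves (ii).
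\end{proof}

\no {\it Proof of Theorem \ref{main}:} Lemma \ref{res}, Theorem \ref{mono} and Proposition \ref{energy}(i) give, in this order,
\begin{equation}\label{chain}
\frac{n-1}{\sigma}\,(\tr M)^2 \le (n-1)\,\sigma\,|\al|^2 \le C^n \int_\Om |\nabla\Psi|^2 \le n\, C^n \tr M.
\end{equation}
Therefore $W_m + V = \frac1n \tr M \le \sigma C^n/(n-1)$.

Suppose that $C > 0$ and that equality holds. Then $\tr M > 0$, so $\al \ne 0$, and every step of \eqref{chain} is an equality. By Theorem \ref{mono}, $K$ is the union of a closed ball and a polar set. Conversely, let $K$ be the union of a closed ball $\overline B$ and a polar set. Then $\overline B$ has radius $C$ by (P3), and $M \ge M(\overline B) = m_0 I$ by monotonicity. So equality holds. \qed

\medskip

\no {\it Proof of Theorem \ref{area}:} Let $a$ be a unit vector. Apply Theorem \ref{mono} to $\Psi_a$. By Lemma \ref{res} and Proposition \ref{energy}(ii),
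\[
\frac{|Ma|^2}{m_0} \le \int_\Om |\nabla\Psi_a|^2 \le 2\,Ma \cdot a - \frac{n}{n-1}\,V.
\]
Divide by $m_0 = n\om C^n/(n-1)$ and complete the square. The result is
\[
\Big| \frac{Ma}{m_0} - a \Big|^2 \le 1 - \frac{V}{\om\, C^n},
\]
and it remains to take the supremum over $a$. \qed

\medskip

\no {\it Proof of Corollary \ref{incl}:} Put $\kappa = (1-k)/k$ and define $\theta \in (0,1)$ by $\frac{n}{n-1}\theta = \kappa(1-\theta)$. Take $b = \theta b_a$ in \eqref{Mk} and average over $a = e_1, \ldots, e_n$. Theorems \ref{main} and \ref{area} give
\begin{align*}
\frac1n \tr M_k &\le \theta^2 (W_m + V) + \kappa(1-\theta)^2 V \\
&\le \Big( \frac{n}{n-1}\theta^2 + \kappa(1-\theta)^2 \Big)\om\, C^n = \frac{n(1-k)}{n-1+k}\,\om\, C^n.
\end{align*}
Equality here forces equality in Theorem \ref{main}, and then $K$, being smoothly bounded, is a ball.

Conversely, if $K$ is a ball, the formula for $\chi_a$ in Section 1 shows that $b_a - \frac{n}{n-1}\, a\, 1_K$ is a gradient on all of $\R^n$. So for $b = \theta b_a$ the field $b + \kappa (b-a) 1_K$ is a gradient. This is the Euler--Lagrange condition for the convex problem \eqref{Mk}. Hence both inequalities above are equalities. \qed

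\section{Boundary behaviour of the span and concluding remarks}

\no Let $D$ be a bounded regular domain and $p \in D$, and write $\iota(x) = x/|x|^2$. The complement of $K_p$ is the image of $D \setminus \{p\}$ under $x \mapsto \iota(x-p)$, so it is connected. Also $K_p$ contains a neighbourhood of the origin, because $D$ is bounded.

\begin{lem}\label{inv}
$C(K_p) = c_D(p)$, and the equilibrium potential of $K_p$ tends to $1$ at every point of $\pa K_p$.
\end{lem}

\begin{proof}
By Kelvin's transformation, the function $1 - |y|^{2-n}\, G\big(p + \iota(y), p\big)$ is harmonic off $K_p$. It tends to $1$ on $\pa K_p$ since $D$ is regular, and it equals $\big(-\La(p) + o(1)\big)|y|^{2-n}$ near infinity. So it is the equilibrium potential of $K_p$, and $C(K_p)^{n-2} = -\La(p)$.
\end{proof}

\no {\it Proof of Theorem \ref{robin}:} (i) By Lemma \ref{inv}, the inequality $s_D(p) \le c_D(p)$ is Theorem \ref{main} for $K_p$. If equality holds, then $K_p$ contains a closed ball with the same equilibrium potential. This potential is less than $1$ outside the ball and equals $1$ on $\pa K_p$, so $K_p$ is that ball. Its interior contains the origin, and therefore $D$ is a ball. Conversely, if $D$ is a ball then so is every $K_p$.

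\medskip

(ii) We scale as in \cite{BV}. Let $\psi$ be a $C^1$ defining function for $D$ near $x_0$, normalized so that $v = \nabla\psi(x_0)$ is a unit vector. Let $p_j \to x_0$ in $D$, and put $\delta_j = \delta(p_j)$ and $D_j = (D - p_j)/\delta_j$. The segment from $p_j$ to a nearest boundary point is normal to $\pa D$, so $\psi(p_j)/\delta_j \to -1$. Hence
\[
\psi(p_j + \delta_j x)/\delta_j \to v \cdot x - 1
\]
locally uniformly on $\R^n$. It follows that each compact subset of $\{v \cdot x < 1\}$ lies in $D_j$ for large $j$, and that each compact subset of $\{v \cdot x > 1\}$ is disjoint from $D_j$ for large $j$.

The solid attached to $D_j$ and the point $0$ is $\delta_j K_{p_j}$. The inversion $\iota$ maps $\{v \cdot x > 1\}$ onto the open ball $B(v/2, 1/2)$, and it maps $\{v \cdot x < 1\}$ onto the exterior of that ball together with $\infty$. So for $0 < \varepsilon < 1/2$ and all large $j$,
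\[
\overline B\big(v/2,\ 1/2 - \varepsilon\big) \subset \delta_j K_{p_j} \subset \overline B\big(v/2,\ 1/2 + \varepsilon\big).
\]
The set functions $C$ and $\big(\frac{n-1}{n\sigma}\tr M\big)^{1/n}$ are increasing and homogeneous of degree one, and each assigns to a ball its radius. Thus $\delta_j c_D(p_j)$ and $\delta_j s_D(p_j)$ lie within $\varepsilon$ of $1/2$ for large $j$. \qed

\medskip

Three questions are left open. The first concerns a single direction. In $\R^3$, Theorem \ref{area} gives $Wa \cdot a + V \le 4\pi C^3$ for every unit vector $a$, while a disc moving along its axis has $Wa \cdot a = \frac{\pi^3}{3} C^3$. We do not know whether the disc is extremal.

The second is whether Theorem \ref{main} remains true when $C$ is replaced by the radius of the ball with the same surface area as $K$. Our argument does not apply, because Lemma \ref{sub} uses the harmonicity of $u$.

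The third concerns the metric $s_D\,|dx|$. Since $s_D \ge 1/\operatorname{diam} D$ and $c_D \le 1/\delta$ by monotonicity, Theorem \ref{robin} shows that on a bounded $C^1$ domain this metric is complete and comparable with $c_D\,|dx|$. It would be useful to have boundary asymptotics for the derivatives of $s_D$, and so for its curvature, like those found in \cite{BV} for $\La$.

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 6.

\bibitem{AB} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. \textbf{83} (1950), 101--129.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{BF} C. Bandle and M. Flucher, \emph{Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U = e^U$ and $\Delta U = U^{(n+2)/(n-2)}$}, SIAM Rev. \textbf{38} (1996), 191--238.

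\bibitem{BV} D. Borah and K. Verma, \emph{Remarks on the metric induced by the Robin function}, arXiv:1001.5101.

\bibitem{CS} M. J. Colbrook and S. Sadeghi, \emph{A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension}, arXiv:2608.20466.

\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. \textbf{209} (2012), 229--263.

\bibitem{De} Z. Deng, \emph{A proof of a P\'olya--Szeg\H{o} conjecture: a PDE approach to capacity inequalities}, arXiv:2611.26633.

\bibitem{KM} H. Kang and G. W. Milton, \emph{Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture}, Arch. Ration. Mech. Anal. \textbf{188} (2008), 93--116.

\bibitem{LY} N. Levenberg and H. Yamaguchi, \emph{The metric induced by the Robin function}, Mem. Amer. Math. Soc. \textbf{92} (1991), no. 448.

\bibitem{L} R. Lipton, \emph{Inequalities for electric and elastic polarization tensors with applications to random composites}, J. Mech. Phys. Solids \textbf{41} (1993), 809--833.

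\bibitem{Pa} L. E. Payne, \emph{Isoperimetric inequalities and their applications}, SIAM Rev. \textbf{9} (1967), 453--488.

\bibitem{P} G. P\'olya, \emph{A minimum problem about the motion of a solid through a fluid}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 218--221.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Ann. of Math. Studies 27, Princeton University Press, 1951.

\bibitem{S1} M. Schiffer, \emph{The span of multiply connected domains}, Duke Math. J. \textbf{10} (1943), 209--216.

\bibitem{S2} M. Schiffer, \emph{Sur la polarisation et la masse virtuelle}, C. R. Acad. Sci. Paris \textbf{244} (1957), 3118--3121.

\bibitem{SS} M. Schiffer and G. Szeg\H{o}, \emph{Virtual mass and polarization}, Trans. Amer. Math. Soc. \textbf{67} (1949), 130--205.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Generalization of the Cauchy--Riemann equations and representations of the rotation group}, Amer. J. Math. \textbf{90} (1968), 163--196.

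\bibitem{Sz} G. Szeg\H{o}, \emph{\"Uber einige Extremalaufgaben der Potentialtheorie}, Math. Z. \textbf{31} (1930), 583--593.

\bibitem{W} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
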